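# Orbit counting for degenerate Kleinian groups from one resolvent estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a finitely generated, geometrically infinite Kleinian group whose quotient has positive injectivity radius. Boulanger showed that its orbital function has order $e^{2\rho}\rho^{-1/2}$ if the limit set is the whole sphere, and order $e^{2\rho}\rho^{-3/2}$ otherwise. We give a short proof that treats both cases together. It uses no heat kernel estimates and no monotonicity hypothesis.

## 1. Introduction

Let Γ be a non-elementary, discrete, torsion-free group of orientation-preserving isometries of $\mathbb H^3$, and let $M=\Gamma\backslash\mathbb H^3$. Write $\Lambda\subset S^2$ for the limit set, $\widetilde C$ for its convex hull, and $C=\Gamma\backslash\widetilde C$ for the convex core. The orbital function is
$$N(x,y,\rho)=\#\{\gamma\in\Gamma:\ d(x,\gamma y)\le\rho\}.$$

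Following [B1], we call Γ *degenerate* if it is finitely generated and carries no finite Bowen–Margulis–Sullivan measure. When $M$ has positive injectivity radius, there are two cases. Either all ends of $M$ are degenerate, which means $C=M$ and $\Lambda=S^2$. Or $M$ has both degenerate and geometrically finite ends, and $\Lambda\ne S^2$.

**Theorem.** *Let Γ be degenerate, and suppose that $M$ has positive injectivity radius.*

*(a) If $\Lambda=S^2$, there are constants $c_\pm>0$, depending only on Γ, such that for all $x,y$ and all $\rho\ge\rho_0(x,y)$,*
$$c_-\frac{e^{2\rho}}{\rho^{1/2}}\le N(x,y,\rho)\le c_+\frac{e^{2\rho}}{\rho^{1/2}}.$$
*Moreover, $N(x,y,\rho)/N(x',y',\rho)\to1$ for all $x,y,x',y'$.*

*(b) If $\Lambda\neq S^2$, then for all $x,y$ there are constants $c_\pm>0$ such that for all large ρ,*
$$c_-\frac{e^{2\rho}}{\rho^{3/2}}\le N(x,y,\rho)\le c_+\frac{e^{2\rho}}{\rho^{3/2}}.$$

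### Previous results

The Theorem contains both main theorems of Boulanger [B1]. Theorem 1.2 there is the bound $N=O(e^{2\rho}/\rho)$ in case (b). Theorem 1.3 there gives the two-sided bounds above, assuming that $e^{-2\rho}N$ is "roughly decreasing".

Boulanger removed that assumption in [B2]. He proved that $N(x,x,\rho)$ is asymptotic to the volume of a ρ-ball times the heat kernel $p_M(x,x,\rho/2)$, and then applied the heat kernel estimates of [B1]. Earlier, Epstein [E] and Pollicott–Sharp [PS] had treated abelian covers of compact manifolds.

Both of Boulanger's proofs rest on the heat kernel estimates of [B1], which need a separate argument in each case.

- Case (a) uses discretisation, the stability of Poincaré inequalities under rough isometries, and the Grigor'yan–Saloff-Coste theorem.
- Case (b) uses the Thurston–Sullivan and Bishop–Jones harmonic function of linear growth, and a Doob transform. It also uses a spectral gap for the geometrically finite ends, the gluing and transfer of weighted Sobolev inequalities, and the Coulhon–Grigor'yan lower bound.

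### What is new

The contribution is the proof, which uses none of those tools. For a fixed bump function $f$, put $u=(\Delta+\lambda)^{-1}f$. We prove, by one argument valid in both cases, that
$$\|u\|_2^2\asymp\lambda^{-1/2}\langle u,f\rangle^2\qquad(0<\lambda\le1).$$
The proof uses the maximum principle, one test function, and integration along one geodesic ray. The two exponents then arise because $\langle u,f\rangle$ has order $\lambda^{-1/2}$ in case (a) and order $1$ in case (b).

The other ingredients are known. The comparison of Poincaré series with Green functions is due to Patterson and Sullivan; see [S2]. Potential theory on ends of linear growth goes back to Thurston and Sullivan [S1]. Counting through the wave equation and the spectral theorem follows Lax–Phillips [LP], and is applied to general Kleinian groups in [BM]. Estimate (3) below is a crude form of the spectral comparison in [B2]. The Tauberian step in §4 is of a standard type [HS]. We prove what we need of all these.

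## 2. Two standard inputs

We identify functions on $M$ with Γ-invariant functions on $\mathbb H^3$. We write $d$ for the distance in $\mathbb H^3$ and $d_M$ for the distance in $M$. The Laplacian Δ is nonnegative, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. Fix $o\in\widetilde C$, and use the same letter for its image in $C$.

### 2.1. The shape of the convex core

We use the same description of the convex core that [B1, §4.1] takes from the literature. Under the hypotheses of the Theorem:

> **(G)** $C$ is noncompact, its frontier $\partial C$ is compact (possibly empty), and $\operatorname{vol}(C\cap B_M(o,R))=O(R)$ as $R\to\infty$.

The core is noncompact because convex cocompact groups have finite Bowen–Margulis–Sullivan measure. Since Γ has no parabolics, $\partial C$ is compact by Ahlfors' finiteness theorem [Ah].

For the volume bound, $C$ is quasi-isometric to a metric graph with finitely many edges, some of infinite length. This is stated explicitly in [BS, §1]. For a single manifold, it is a classical consequence of tameness [Ag, CG] and Canary's work on ends, including the filling theorem [C1, C2]. Hence $C\cap B_M(o,R)$ is covered by $O(R)$ balls of a fixed radius, and these have bounded volume.

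### 2.2. Spherical means

For $g\in C_c^\infty(M)$, let $S_rg(x)$ be the mean of $g$ over the sphere of radius $r$ about $x$ in $\mathbb H^3$. Darboux's equation [H, Ch. II] reads
$$(\partial_r^2+2\coth r\,\partial_r)S_rg=-\Delta S_rg.$$
So $w(r)=\sinh r\cdot S_rg\in C_c^\infty(M)$ satisfies $w''=(1-\Delta)w$, with $w(0)=0$ and $w'(0)=g$. Solving by the spectral theorem gives Kirchhoff's formula:
$$S_r=\varphi_r(\Delta),\qquad \varphi_r(t)=\frac1{\sinh r}\int_0^r\cosh\big(\tau\sqrt{1-t}\big)\,d\tau. \tag{1}$$

For $\lambda>0$ and $\kappa=\sqrt{1+\lambda}$, we have $\int_0^\infty e^{-\kappa r}\sinh r\,\varphi_r(t)\,dr=(t+\lambda)^{-1}$. In polar coordinates, (1) therefore gives the usual resolvent formula
$$(\Delta+\lambda)^{-1}g(x)=\int_{\mathbb H^3}\frac{e^{-\kappa d(x,z)}}{4\pi\sinh d(x,z)}\,g(z)\,dz. \tag{2}$$

For $r\ge2$ we also have, with absolute constants,
$$e^{-rt}\lesssim\varphi_r(t)\lesssim e^{-rt/2}\quad(0\le t\le\tfrac34),\qquad\quad |\varphi_r(t)|\lesssim e^{-r/2}\quad(t\ge\tfrac34). \tag{3}$$
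In the first range, put $b=\sqrt{1-t}\in[\frac12,1]$. Then $\varphi_r(t)=\frac{\sinh br}{b\sinh r}\asymp e^{-(1-b)r}$, and $t/2\le1-b\le t$. In the second range, use $|\cosh(\tau\sqrt{1-t})|\le\cosh(\tau/2)$.

## 3. The resolvent estimate

Fix a smooth probability density ψ on $\mathbb H^3$ supported in $B(o,1)$. Then $f=\sum_\gamma\psi\circ\gamma^{-1}$ is a smooth, compactly supported probability density on $M$.

Fix also a compact domain $K\subset M$ with smooth boundary whose interior contains $\partial C\cup\overline{B_M(o,1)}$. Put
$$E=C\setminus K.$$
This is a union of components of $M\setminus K$. So $E$ is open, its boundary $\partial E\subset K$ is smooth and compact, and $f=0$ on $E$.

From now on, implied constants depend only on $\Gamma,o,\psi,K$. For $0<\lambda\le1$, put
$$u=(\Delta+\lambda)^{-1}f,\qquad F=\langle u,f\rangle,\qquad Q_U(g,h)=\int_U(\nabla g\cdot\nabla h+\lambda gh),$$
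and write $Q_U(g)=Q_U(g,g)$. The function $u$ is smooth, lies in $H^1(M)$, and satisfies
$$Q_M(u,w)=\langle f,w\rangle\qquad\text{for all }w\in H^1(M). \tag{4}$$

**Lemma 1.**

1. *$u\asymp F$ on $K$.*
2. *$\int_{M\setminus C}u^2\lesssim F^2$.*
3. *If $\Lambda\ne S^2$, then $F\asymp1$.*

*Proof.* Let $s=1+\kappa\in(2,3)$. The integral of the kernel in (2) against ψ is comparable to $e^{-sd(x,o)}$. For $d(x,o)\ge2$, this follows from the triangle inequality. For $d(x,o)\le2$, both quantities are comparable to $1$, because the singularity of the kernel is integrable. Summing over Γ gives
$$u(x)\asymp P(x):=\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma o)},$$
uniformly in $x$ and λ.

(1) The triangle inequality gives $P(x)\le e^{3d(x,x')}P(x')$. Hence $u\asymp P(o)$ on $K$. Averaging against $f$ gives $F\asymp P(o)$.

(2) Let $x\in\mathbb H^3\setminus\widetilde C$, and let $p$ be the nearest point of $\widetilde C$. Each $\gamma o$ lies in $\widetilde C$. By convexity, the angle at $p$ between $x$ and $\gamma o$ is at least $\pi/2$, unless $\gamma o=p$. In either case the law of cosines gives
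$$\cosh d(x,\gamma o)\ge\cosh d(x,p)\,\cosh d(p,\gamma o).$$
Thus $P(x)\lesssim e^{-2d(x,p)}P(p)$. Since $p$ projects into $\partial C\subset K$, we get $u(x)\lesssim Fe^{-2d_M(x,o)}$. Finally,
$$\int_Me^{-4d_M(x,o)}\,dx\le\int_{\mathbb H^3}e^{-4d(x,o)}\,dx<\infty.$$

(3) This is Poincaré's area argument. Take a disc $D\subset S^2\setminus\Lambda$ whose Γ-translates are pairwise disjoint. In the ball model centred at $o$, we have $|\gamma'|\ge e^{-d(o,\gamma o)}$ on $S^2$. Hence
$$1\le P(o)\le\sum_\gamma e^{-2d(o,\gamma o)}\le\sum_\gamma\frac{\operatorname{area}(\gamma D)}{\operatorname{area}(D)}\le\frac{4\pi}{\operatorname{area}(D)}.\qquad\blacksquare$$

Our one test function is
$$\chi=\max\{0,\ 1-\sqrt\lambda\,d_M(\cdot,K)\}.$$
It equals $1$ on $K$ and satisfies $|\nabla\chi|^2+\lambda\chi^2\le2\lambda$. By (G), its support meets $C$ in a set of volume $O(\lambda^{-1/2})$. Therefore
$$Q_C(\chi)\lesssim\sqrt\lambda. \tag{5}$$

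Let $v$ minimise $Q_E$ among the functions in $H^1(E)$ with boundary value $1$. It exists because these functions form a nonempty closed affine subspace, and $Q_E^{1/2}$ is a Hilbert norm on $H^1(E)$.

**Lemma 2.** $\int_Ev^2\asymp\lambda^{-1/2}$.

*Proof.* Since $Q_E(v)\le Q_E(\chi)$, inequality (5) gives
$$\int_Ev^2\lesssim\lambda^{-1/2},\qquad\int_E|\nabla v|^2\lesssim\lambda^{1/2}.$$
So it suffices to prove
$$\|v\|_{L^2(E)}\,\|\nabla v\|_{L^2(E)}\gtrsim1. \tag{6}$$

Because $C$ is closed, convex and noncompact, it contains a minimising geodesic ray of $M$ starting at $o$. Lift it to a unit-speed ray σ in $\mathbb H^3$. Choose $\varepsilon\in(0,1)$ so that every nontrivial element of Γ moves every point by more than $4\varepsilon$. Let $D_\tau$ be the geodesic disc of radius ε orthogonal to σ at $\sigma(\tau)$, and let $T=\bigcup_{\tau\ge0}D_\tau$.

The tube $T$ embeds in $M$. Indeed, suppose $z\in D_\tau$ and $\gamma z\in D_{\tau'}$. The ray is minimising in $M$, so $|\tau-\tau'|\le2\varepsilon$. Then $d(z,\gamma z)\le4\varepsilon$, which forces $\gamma=1$.

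Extend $v$ by $1$ outside $E$. All but a bounded part of $T$ lies in $E$, so $v\in H^1(T)$. Also $v=1$ near $D_0$. Use Fermi coordinates $T=D_0\times[0,\infty)$. On almost every line $\{z\}\times[0,\infty)$, the function $v^2$ is absolutely continuous, is integrable, and starts at $1$. Hence
$$1\le\int_0^\infty|\partial_\tau(v^2)|\,d\tau.$$
If $a$ is the distance to the axis, then $\partial_\tau$ has length $\cosh a$, and the volume element is $\cosh a\,dz\,d\tau$. Integrating over $D_0$, and using $\nabla v=0$ outside $E$, we get
$$\operatorname{area}(D_0)\le\int_T|\nabla(v^2)|\le2\|v\|_{L^2(E)}\|\nabla v\|_{L^2(E)}.$$
This proves (6). ∎

Put $\alpha=\frac12$ in case (a) and $\alpha=\frac32$ in case (b).

**Proposition 3.** *For $0<\lambda\le1$,*
$$\|u\|^2\asymp F^2\lambda^{-1/2}\asymp\lambda^{\alpha-2}.$$

*Proof.* Let $m_-$ and $m_+$ be the minimum and maximum of $u$ on $\partial E$. By Lemma 1(1), $m_\pm\asymp F$. We claim that
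$$m_-v\le u\le m_+v\qquad\text{on }E.$$
Both $u$ and $v$ are $Q_E$-orthogonal to every $w\in H^1(E)$ with boundary value $0$. For $u$ this follows from (4), and for $v$ from minimality. Taking $w=(u-m_+v)_+$ gives
$$Q_E(w)=Q_E(u-m_+v,w)=0,$$
so $w=0$. Taking $w=(m_-v-u)_+$ proves the other inequality.

Lemma 2 now gives $\int_Eu^2\asymp F^2\lambda^{-1/2}$. By Lemma 1, the remaining set $K\cup(M\setminus C)$ contributes $O(F^2)$. This proves the first estimate.

In case (b), the second estimate is Lemma 1(3). In case (a), we have $C=M$. Then (4), Cauchy–Schwarz and (5) give
$$1=\langle f,\chi\rangle^2=Q_M(u,\chi)^2\le Q_M(u)\,Q_M(\chi)\lesssim F\sqrt\lambda.$$
On the other hand, the first estimate gives
$$F=Q_M(u)\ge\lambda\|u\|^2\gtrsim F^2\sqrt\lambda.$$
So $F\asymp\lambda^{-1/2}$, as required. ∎

## 4. Proof of the Theorem

**Step 1: decay of spherical means.** Let μ be the spectral measure of $f$ for Δ. It is a finite positive measure on $[0,\infty)$. Proposition 3 with $\lambda=1/r$ says that there are $c_1,c_2>0$ with
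$$c_1r^{-\alpha}\le J(r):=\int\frac{d\mu(t)}{(1+rt)^2}\le c_2r^{-\alpha}\qquad(r\ge1).$$
If $L\ge1$ and $t>1/r$, then $1+Lrt\ge\frac L2(1+rt)$. Hence
$$\mu([0,1/r])\ge J(Lr)-4L^{-2}J(r)\ge(c_1L^{-\alpha}-4c_2L^{-2})\,r^{-\alpha}.$$
Since $\alpha<2$, a large fixed $L$ gives $\mu([0,1/r])\gtrsim r^{-\alpha}$. By (3), for $r\ge2$,
$$r^{-\alpha}\lesssim\mu([0,1/r])\lesssim\int_{[0,3/4]}\varphi_r\,d\mu\lesssim J(r)\lesssim r^{-\alpha}.$$
The integral of $\varphi_r$ over $t>3/4$ is $O(e^{-r/2})$. So (1) gives
$$\langle S_rf,f\rangle\asymp r^{-\alpha}\qquad\text{for large }r. \tag{7}$$

**Step 2: counting.** For probability densities $g,h\in C_c^\infty(M)$, unfolding and polar coordinates give
$$A_{g,h}(\rho):=\iint_{M\times M}N(z,z',\rho)\,g(z)h(z')\,dz\,dz'=4\pi\int_0^\rho\sinh^2r\,\langle S_rg,h\rangle\,dr.$$
If $g$ and $h$ are supported within distance δ of $x$ and $y$ respectively, the triangle inequality gives
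$$A_{g,h}(\rho-2\delta)\le N(x,y,\rho)\le A_{g,h}(\rho+2\delta). \tag{8}$$
Write $A=A_{f,f}$. By (7),
$$A(\rho)\asymp A'(\rho)\asymp e^{2\rho}\rho^{-\alpha}\qquad\text{for large }\rho. \tag{9}$$
Apply (8) with $g=h=f$ and $\delta=1+\max\{d(x,o),d(y,o)\}$. This proves (b). It also proves the bounds in (a), with constants that for now depend on $x$ and $y$.

**Step 3: independence of the base points in case (a).** Let $g,h\in C_c^\infty(M)$ be probability densities, and let $\mu_g$ be the spectral measure of $g$. By (3) and dominated convergence, as $r\to\infty$,
$$r\|\nabla S_rg\|^2=\int rt\,\varphi_r(t)^2\,d\mu_g(t)\lesssim\int rt\,e^{-rt}\,d\mu_g(t)+re^{-r}\|\nabla g\|^2\longrightarrow0.$$

The function $h-f$ has integral zero. The ordinary Poincaré inequality, on a fixed bounded connected smooth domain containing its support, therefore gives
$$|\langle S_rg,h-f\rangle|\le c(h)\,\|\nabla S_rg\|=o(r^{-1/2}).$$
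In the same way, $\langle S_rf,g-f\rangle=o(r^{-1/2})$. Since $S_r$ is self-adjoint,
$$\langle S_rg,h\rangle=\langle S_rf,f\rangle+o(r^{-1/2}).$$
As $\alpha=\frac12$, estimate (7) now shows that $A_{g,h}(\rho)\sim A(\rho)$.

Given $x,y$ and $\delta>0$, choose $g,h$ as in (8). By (9), $(\log A)'$ is bounded for large ρ, so $A(\rho\pm2\delta)=e^{O(\delta)}A(\rho)$. Let $\rho\to\infty$ in (8), and then let $\delta\to0$. This gives
$$N(x,y,\rho)\sim A(\rho).$$
The function $A$ does not depend on $x$ or $y$, so (9) proves all of (a). ∎

## 5. Two remarks

**Finite generation.** It was used only to obtain (G). The Theorem therefore holds for every Γ that satisfies (G) and whose quotient has positive injectivity radius.

**The heat kernel.** The large-time estimates of [B1, Theorem 1.10] now follow from the count. The heat kernel of $\mathbb H^3$ is
$$k_t(\rho)=(4\pi t)^{-3/2}\frac{\rho}{\sinh\rho}\,e^{-t-\rho^2/4t}.$$
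Summing over Γ gives $p_M(x,y,t)=\int_0^\infty N(x,y,\rho)\,(-k_t'(\rho))\,d\rho$. For $\rho,t\ge1$,
$$-e^{2\rho}k_t'(\rho)\asymp t^{-3/2}\,(\rho+\rho^2/t)\,e^{-(\rho-2t)^2/4t}.$$
This weight has mass comparable to $1$ on $[t,3t]$, and the other values of ρ contribute an exponentially small amount to $p_M$. Hence $p_M(x,y,t)$ has order $t^{-\alpha}$ for large $t$, with the same dependence on $x,y$ as in the Theorem.
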